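# Rate-Optimal Streaming Codes for Bursts of Errors and Multiple Bursts of Erasures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Streaming codes protect a sequence of packets that must each be decoded within τ time slots. Their optimal rate has long been known when a burst of b packets is *erased*. When the burst is *corrupted* instead, or equivalently when two bursts are erased, the classical guard space bound limits the rate to (τ−b)/(τ+b). This bound was known to be attainable when b divides τ, and diagonal embedding provably misses it otherwise. This paper shows that the bound is the capacity for every b and every τ ≥ 4b. Some condition on τ is needed for attainment, since no convolutional code meets the bound when 2b < τ < 3b. For any fixed number of bursts of fixed length, the paper also reduces the gap to the corresponding bound from order τ⁻² to O(τ⁻³).

## I. Introduction

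Interactive applications cannot wait for retransmissions, so they rely on codes that repair each packet before a deadline. Martinian and Sundberg [1] modeled this setting with a channel that erases a burst of up to b packets and a receiver with delay τ. The capacity of their model is τ/(τ+b) [1], [2].

The same question for a burst of *errors*, whose location is unknown to the receiver, is older. If bursts are separated by τ clean packets, the guard space bound of Wyner and Ash [3] and Gallager [4] limits the rate to (τ−b)/(τ+b). Correcting one burst of errors is equivalent to correcting two bursts of erasures. For z bursts of erasures per window, the bound is

$$R^*(z,b,\tau)=1-\frac{zb}{\tau+b}.$$

The codes of Li, Khisti, and Girod [5] attain $R^*$ with delay τ when b divides τ. Bhatnagar and Kumar [6] proved that, for z ≥ 2, the standard method of embedding a block code diagonally attains $R^*$ *only* in that case. The capacity for the other parameters was left open.

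We approach the problem through the method that Rudow and Rashmi [7] used for messages of variable size. Their code (a) defers the protection of part of each message until its deadline, and (b) decides how many parity symbols each slot needs separately from what those symbols contain. Generic linear combinations supply the contents, so correctness reduces to counting. The resulting online code matches every offline code.

In our setting, the unknown quantity is the position of the second burst. We defer parts of each packet by chosen amounts, so that the number of unknowns surfacing in each slot varies with that position. We then fit the unknowns into the slots offline, and generic combinations turn all the offline solutions into one code.

**Main contributions.** We determine the capacity for one burst of errors, and for two bursts of erasures, whenever τ ≥ 4b (Theorem 2). This covers all parameters for which the bound is at least 3/5. The code is linear and works over any field of size greater than (τ+1)². For any number of bursts z, we give codes that exceed $R^*(z,b,\tau-1)$ once τ+b ≥ (zb)² (Theorem 3), so they lose less than one slot of delay. Finally, we prove that no convolutional code attains $R^*(2,b,\tau)$ when 2b < τ < 3b (Theorem 4). The exact capacity for z ≥ 3, and for z = 2 with τ < 4b, remains open when b does not divide τ.

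Section II gives the background and the model. Section III presents the constructions, and Section IV the impossibility result. Section V concludes.

## II. Background, System Model, and Related Work

### A. Background

The codes of Berlekamp [8] and Preparata [9], when interleaved, meet the guard space bound if τ is an odd multiple of b. More generally, one can send the symbols of an MDS code with z parity symbols b slots apart. With θ = τ mod b, this gives rate

$$1-\frac{zb}{\tau+b-\theta}. \tag{1}$$

To our knowledge, (1) is the best previously known rate for z ≥ 2. Diagonally interleaved MDS codes, as in Forney [10], attain $R^*$ for all parameters, but with delay τ+b−1.

### B. System model

In slot t ≥ 0, the sender obtains a message packet $S[t]\in\mathbb F_q^k$. It transmits a channel packet $X[t]\in\mathbb F_q^n$, which is a function of $S[0],\dots,S[t]$. The rate is k/n. The code is *convolutional* if $X[t]=\sum_{j=0}^tS[t-j]G_j$ for fixed matrices $G_j$.

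A *(z,b)-pattern* is a set of slots that can be covered by z intervals of length b. Following [6], the channel $C(z,b,\tau)$ may erase any set of packets that meets each window of τ+1 slots in a (z,b)-pattern. The channel $C_{\rm err}(z,b,\tau)$ may instead replace such a set of packets arbitrarily.

A code is *valid* for a channel if the receiver always recovers $S[t]$ by slot t+τ. The capacity is the supremum of the rates of valid codes, linear or not. We assume τ ≥ zb.

Vectors are row vectors, and sequences are zero at negative times. We write $[i,j]=\{i,\dots,j\}$ and $I_a=[a,a+b-1]$.

Call a code *z-separating* if, whenever two message sequences first differ in slot t, the slots of $[t,t+\tau]$ in which their channel packets differ do not form a (z,b)-pattern. The following facts are known [6], and we include a short proof.

**Lemma 1.** *A code is valid for $C(z,b,\tau)$ if and only if it is z-separating. It is valid for $C_{\rm err}(z,b,\tau)$ if and only if it is 2z-separating. A z-separating code has rate at most $R^*(z,b,\tau)$.*

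*Proof.* Suppose the messages before slot t are known. Two candidates consistent with the channel output can differ in $[t,t+\tau]$ only on the erased slots, or on the union of their two error sets. Separation therefore determines $S[t]$. Conversely, if separation fails for two sequences, the channel can erase the slots where they differ. In the error case, it can split those slots into two (z,b)-patterns and corrupt one in each sequence to produce the same output.

For the bound, let N = τ+b and erase the slots t with (t mod N) < zb. A window of τ+1 slots meets this set in one interval of length at most zb, or in two intervals of total length at most (z−1)b+1. Both are (z,b)-patterns. The first LN messages are thus determined by at most L(N−zb)+τ+1 channel packets. Let L tend to infinity. ∎

### C. Other related works

Badr et al. [11] introduced a channel with either one burst or several isolated erasures per window. They also gave the layered code on which [7] builds. The capacity of their channel was determined in [12], [13]. A burst accompanied by isolated erasures is studied in [14], and convolutional codes for erasure bursts over small fields in [15].

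We use two standard algebraic tools. One choice of generic coefficients can serve many failure patterns, as in Koetter and Médard [16]. Generic triangular Toeplitz matrices have no unforced zero minors, as in [17].

## III. Code Constructions with Optimal Rate

We first present the code for z = 2 and τ ≥ 4b. We begin with an overview and a toy example, and then give the details.

**Encoding (high-level description).** In each slot we define a list of linear functions of the recent channel packets, called *probes*. Probes are not transmitted. Instead, the encoder chooses r symbols of $X[t]$ so that r generic combinations of the recent probes are zero. Some parts of a packet first enter a probe only in a sum with parts of other packets. Their individual probes are deferred, in some cases until the deadline.

**Decoding (high-level description).** Two bursts can erase more symbols than there are parity checks before the first deadline. The receiver therefore solves only for the probes that have appeared by then. Where two erased parts collide in a sum, they cost one equation instead of two. The delays are chosen so that the probes fit into the available checks and still determine the oldest erased packet.

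**Code construction (toy example).** Let (b,τ) = (2,9), for which (1) gives rate 3/5. A channel packet has 22 symbols, split into $V,V'\in\mathbb F_q^3$ and $Q_0,Q_1,Q_0',Q_1',U,P,Y,Z\in\mathbb F_q^2$. There are 8 checks per slot, so the rate is $7/11=R^*$. Let

$$f(V)[t]=(V_1[t]-V_0[t-1],\;V_2[t]-V_1[t-1]).$$

The probes in slot t are:

- $A[t]=f(V)[t]+Q_0[t-3]+Q_1[t-5]+U[t-7]$ and $B[t]=Y[t]+Z[t-2]$;
- $F[t]=f(V')[t]$, $Q_0'[t-3]$, $Q_1'[t-5]$, and $P[t]$;
- $V'[t-3]$, $V[t-7]$, $Q_0[t-7]$, $Q_1[t-9]$, $U[t-9]$, and $Z[t-9]$.

Suppose packets 0 to 3 are erased. A designer who knew this in advance could use the checks as follows. Here K denotes two suitable symbols of $(V[0],V[1])$, and K′ the same symbols of V′.

| Slot | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
| Lane 1 | A[0] | A[1] | A[2] | A[3] | A[4] | A[5] | A[6] | A[7] | A[8] | A[9] |
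| Lane 2 | B[0] | B[1] | B[2] | B[3] | B[4] | B[5] | K′ | Q₀[0] | Q₀[1] | Q₁[0] |
| Lane 3 | P[0] | P[1] | F[2] | F[3] | F[4] | Q′₀[2] | Q′₀[3] | Q′₁[2] | Q′₁[3] | Z[0] |
| Lane 4 | F[0] | F[1] | P[2] | Q′₀[0] | Q′₀[1] | Q′₁[0] | Q′₁[1] | P[3] | K | U[0] |

These are 80 equations in 88 unknowns. They leave undetermined only $U[3]$ and the colliding pairs $(Z[1],Y[3])$, $(Q_1[1],Q_0[3])$, and $(U[1],Q_1[3])$. In particular, they determine $X[0]$ and every probe through slot 9.

**Code construction (detailed description).** The construction has three parts: the parity checks, a filter, and the probes.

*Parity checks.* Consider any vector of probes $\Pi[t]=\sum_{j=0}^{\tau}X[t-j]H_j$. Let $E\subseteq[0,T]$ with T ≤ τ. A *schedule of width r for (E,T)* assigns to each slot $t\in[0,T]$ at most r symbols of $\Pi[0],\dots,\Pi[t]$, with the following property:

> If X is supported on E and all assigned symbols are zero, then $\Pi[0]=\dots=\Pi[T]=0$ and $X[0]=0$.

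A schedule is an offline object, since it may depend on E. The next lemma removes this dependence.

**Lemma 2.** *Suppose that $H_0$ has rank at least r and that L pairs (E,T) have schedules of width r. Suppose also that every (z,b)-pattern D with $0\in D\subseteq[0,\tau]$ satisfies $D\cap[0,T]\subseteq E$ for one of these pairs. If q > (τ+1)(L+1), then there is a z-separating convolutional code over $\mathbb F_q$ of rate 1−r/n.*

*Proof.* In slot t impose the r checks

$$\sum_{j=0}^{\tau}\Pi[t-j]\,M_{t,j}=0, \tag{2}$$

where the matrices $M_{t,j}$ depend on t only modulo τ+1. Treat their entries as indeterminates.

The coefficient of $X[t]$ in (2) is $H_0M_{t,0}$, and one of its r×r minors is a nonzero polynomial. When that minor is nonzero, the encoder places $S[t]$ in the other n−r coordinates and solves (2) for the rest.

Now fix a pair (E,T) and a starting slot $t_0$ modulo τ+1. Consider the sequences supported on $t_0+E$. Let ρ be the rank of the map from these sequences to their probes in $[t_0,t_0+T]$. The checks in these slots are functions of the probes, so they have rank at most ρ. The T+1 slots use disjoint sets of indeterminates, which can be specialized to select the symbols of the schedule. This gives rank exactly ρ. Hence some ρ×ρ minor of the checks is a nonzero polynomial.

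We have selected at most (τ+1)(L+1) minors. Each has degree at most one in each indeterminate, because an indeterminate occurs in only one check of the window. Their product therefore has a nonzero value over $\mathbb F_q$. Fix such a point.

Suppose two message sequences first differ at $t_0$, and let X be the difference of their encodings. Then X satisfies (2), is zero before $t_0$, and has $X[t_0]\ne0$. If its support in $[t_0,t_0+\tau]$ were a (z,b)-pattern, one of the pairs would apply. The checks and the probes have the same kernel for that pair, so the probes would vanish. This forces $X[t_0]=0$, a contradiction.

Finally, run τ+1 copies of this periodic code, one in each phase, and list them in each slot in order of their current phase. The result is convolutional and has the same rate. ∎

*The filter.* Write τ = mb+θ with 0 ≤ θ < b and m ≥ 4, and let w = b+θ. A *block* is a vector of b symbols. The filter absorbs the remainder θ by spreading a burst of b slots over exactly w slots.

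**Lemma 3.** *If q > w, there is a map $f(V)[t]=\sum_{j=0}^{\theta}V[t-j]\Phi_j$ from $\mathbb F_q^w$-valued to $\mathbb F_q^b$-valued sequences, with $\Phi_0$ of rank b, that takes the sequences supported on $I_a$ bijectively to those supported on $[a,a+w-1]$, for every a.*

*Proof.* Let α be a primitive element, and let $\sum_jp_jx^j=\prod_{j=0}^{\theta-1}(x-\alpha^j)$. For $i\in[0,b-1]$ set

$$f(V)_i[t]=\sum_{j=0}^{\theta}p_j\,V_{i+j}[t-\theta+j].$$

Since $p_\theta=1$, the matrix $\Phi_0$ has rank b. Both spaces in the statement have dimension bw, so it suffices to prove injectivity.

If f(V) = 0, each diagonal $v_l=V_l[t_0+l]$, $l\in[0,w-1]$, satisfies the recurrence $\sum_jp_jv_{i+j}=0$. Hence $v_l=h(\alpha^l)$ for a polynomial h of degree less than θ. If V is supported on $I_a$, at least w−b = θ of the $v_l$ are zero. Thus h = 0. ∎

*The probes.* Let σ = τ−b, and let $\delta_i=w+ib$ for $i\in[0,m-3]$. Note that $\delta_{m-3}=\tau-2b$. A channel packet consists of $V,V'\in\mathbb F_q^w$, the blocks $Q_i,Q_i'$ for $i\in[0,m-3]$, and the blocks U, P, Y, Z. Thus

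$$n=2w+2(m-2)b+4b=2(\tau+b).$$

We take r = 4b. Slot t has three kinds of probes.

- *Sums:* $A[t]=f(V)[t]+\sum_iQ_i[t-\delta_i]+U[t-\sigma]$ and $B[t]=Y[t]+Z[t-b]$.
- *Direct probes:* $f(V')[t]$, each $Q_i'[t-\delta_i]$, and $P[t]$.
- *Deferred probes:* $V'[t-w]$, $V[t-w-2b]$, each $Q_i[t-\delta_i-2b]$, $U[t-\tau]$, and $Z[t-\tau]$.

All delays are at most τ. The terms of delay zero are $V[t]\Phi_0$, $Y[t]$, $V'[t]\Phi_0$, and $P[t]$, so $H_0$ has rank 4b.

**Theorem 1.** *For every b ≥ 1, τ ≥ 4b, and prime power q > (τ+1)², there is a 2-separating convolutional code over $\mathbb F_q$ of rate (τ−b)/(τ+b).*

*Proof.* We give schedules of width 4b for the pair $(I_0,\sigma)$ and for the pairs $(I_0\cup I_a,\tau)$ with b ≤ a ≤ σ. To see that these suffice, take a (2,b)-pattern containing 0, and let a be its first slot outside $I_0$. If a ≤ σ, the pair $(I_0\cup I_a,\tau)$ applies. If a > σ or there is no such slot, the pair $(I_0,\sigma)$ applies. There are τ−2b+2 ≤ τ pairs, so Lemma 2 then gives the theorem. Each schedule has four lanes, and each lane carries at most one block per slot.

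The intervals $[0,w-1],I_{\delta_0},\dots,I_{\delta_{m-3}},I_\sigma$ partition $[0,\tau-1]$. Consequently, a burst $I_c$ contributes to $A[c+s]$ the value of its filter output if 0 ≤ s < w. It contributes exactly one block of some $Q_i$ or of U if w ≤ s < τ, and nothing otherwise. Likewise, for w ≤ s < σ, exactly one of the probes $Q_i'[c+s-\delta_i]$ comes from the burst. Denote that probe by $D_c[c+s]$.

**Case $E=I_0$, T = σ.** Lanes 1, 2, and 3 carry $A[t]$, $B[t]$, and $P[t]$. Lane 4 carries $f(V')[t]$ on $[0,w-1]$ and $D_0[t]$ on $[w,\sigma-1]$.

Suppose these vanish. Lemma 3 gives V = V′ = 0. Every other block of the burst, except $U[1],\dots,U[b-1]$, appears alone in an assigned probe and is therefore zero. The exceptions enter no probe before slot σ+1.

**Case $E=I_0\cup I_a$, T = τ.** Superscripts 1 and 2 denote the contributions of the two bursts. Let e = max(w−a, 0), the number of slots in which their filter outputs overlap. Then

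$$e<b,\qquad w-e=\min(a,w)\ge b,\qquad a+e=\max(a,w).$$

*Symbols that resolve the overlap.* Let $\mathcal V$ be the space of sequences V supported on $I_0$ with f(V) = 0 on $[0,w-e-1]$. By Lemma 3, it has dimension eb. Scan the symbols of $V[0],\dots,V[b-1]$ in order, and keep each one that is linearly independent, on $\mathcal V$, of those before it. Group the eb kept symbols in order into blocks $K_0,\dots,K_{e-1}$. Let $K_j'$ be the same symbols of V′.

The number of symbols kept from the last ℓ slots is the dimension of the subspace of $\mathcal V$ that vanishes on the earlier slots. Since f(V) = 0 on $I_0$ and $\Phi_0$ has rank b, this dimension is at most ℓθ ≤ ℓb. Taking ℓ = e−1−j shows that $K_j$ involves only $V[0],\dots,V[b-e+j]$.

*The schedule.* Entries after slot τ are omitted.

| Lane | Slots t | Content |
|---|---|---|
| 1 | $[0,\tau]$ | $A[t]$ |
| 2 | $[0,\,a+2b-1]$ | $B[t]$ |
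| 2 | $[a+2b,\,a+2b+e-1]$ | $K_0',\dots,K_{e-1}'$ |
| 2 | $[a+2b+e,\,\tau]$ | $A^{(1)}[t-2b]$ |
| 3 | $[0,\,b-1]$ | $P[t]$ |
| 3 | $[a,\,a+w-1]$ | $f(V')[t]$ |
| 3 | $[a+w,\,a+\sigma-1]$ | $D_a[t]$ |
| 3 | τ, only if a = b | $Z[0]$ |
| 4 | $[0,\,w-e-1]$ | $f(V')[t]$ |
| 4 | $[w-e,\,w-1]$ | $P[t]$ |
| 4 | $[w,\,\sigma-1]$ | $D_0[t]$ |
| 4 | $[\sigma,\,\tau-e-1]$ | $P[a+e],\dots,P[a+b-1]$ |
| 4 | $[\tau-e,\,\tau-1]$ | $K_0,\dots,K_{e-1}$ |
| 4 | τ | $U[0]$ |

The ranges within each lane are disjoint. Four entries need an argument that they are available in time.

- In lane 2, $t-2b\in[w,\tau-2b]$. Hence $A^{(1)}[t-2b]$ is one of the deferred probes $Q_i[t-\delta_i-2b]$.
- Each $K_j'$ has appeared by slot w+b−1 ≤ a+2b.
- The block $P[a+e+y]$ is assigned to slot σ+y, and a+e ≤ σ.
- The block $K_j$ has appeared by slot (b−e+j)+w+2b = 4b+θ−e+j. This is at most τ−e+j because m ≥ 4.

*Verification.* Suppose all assigned symbols vanish.

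First, only the first burst contributes to the slots $[0,w-e-1]$. Lanes 1 and 4 thus show that $V^{(1)}$ and $V'^{(1)}$ lie in $\mathcal V$. The blocks $K_j$ and $K_j'$ then give $V^{(1)}=V'^{(1)}=0$.

Second, $A^{(1)}$ vanishes on $[0,w-1]$ by the first step, on $[0,a-1]$ by lane 1, and on $[a+e,\tau-2b]$ by lane 2. Since A = 0, both $A^{(1)}$ and $A^{(2)}$ vanish on $[0,\tau-2b]$. For t ≤ τ, the probe $Q_i[t-\delta_i-2b]$ either lies outside E or equals $A^{(1)}[t-2b]$ or $A^{(2)}[t-2b]$. It is therefore zero. If a deferred probe of $V^{(2)}$ appears by slot τ, then a+w ≤ τ−2b. In that event $f(V^{(2)})=0$, so $V^{(2)}=0$ by Lemma 3.

Third, every direct probe through slot τ that can be nonzero has been assigned. If a deferred probe of $V'^{(2)}$ appears by slot τ, then a+w ≤ τ. Lane 3 and Lemma 3 then give $V'^{(2)}=0$.

Fourth, B is automatically zero after slot a+2b−1. The only remaining probes are $U[0]$ and $Z[0]$. The former is assigned. The latter is assigned if a = b, and equals $B[b]$ if a > b.

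Thus all probes through slot τ vanish. Every part of $X[0]$ is one of these probes, with $Y[0]=B[0]$. Hence $X[0]=0$. ∎

Combining Theorem 1 with Lemma 1 gives the main result.

**Theorem 2.** *For every b ≥ 1 and τ ≥ 4b, the channels $C_{\rm err}(1,b,\tau)$ and $C(2,b,\tau)$ both have capacity (τ−b)/(τ+b), and convolutional codes attain it.*

We next apply Lemma 2 to an arbitrary number of bursts.

**Theorem 3.** *Write τ+b = μzb+η with 0 ≤ η < zb, and suppose μ ≥ 2. Over every sufficiently large field, there is a z-separating convolutional code of rate*

$$1-\frac{zb}{\tau+b-\eta/\mu}.$$

*In particular, if τ+b ≥ (zb)², the capacity of $C(z,b,\tau)$ is greater than $R^*(z,b,\tau-1)$ and at most $R^*(z,b,\tau)$.*

*Proof sketch.* The full proof is in Appendix A. Most symbols are placed in interleaved chains whose spacing slightly exceeds the burst length. Each burst misses a few chains. The schedule gives the checks of those chains to the remaining symbols of the burst. ∎

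The loss θ in (1) does not shrink as τ grows, whereas η/μ < 2(zb)²/(τ+b). For fixed z and b, the gap to $R^*$ is therefore O(τ⁻³). By Lemma 1, the theorem also applies to z/2 bursts of errors when z is even.

## IV. Infeasibility of the Upper Bound for Short Delays

For one burst of erasures, the upper bound is attained at every feasible delay. One might expect the same for two bursts, but this is false for convolutional codes.

**Theorem 4.** *If 2b < τ < 3b, then no convolutional code of rate (τ−b)/(τ+b), over any field and with any packet size, is valid for $C(2,b,\tau)$ or for $C_{\rm err}(1,b,\tau)$.*

*Proof sketch.* The full proof is in Appendix B. Let r = n−k. Equality in the bound forces an (r/2)-dimensional space $\mathcal U$ of packets that the checks first detect after τ−b slots. It also forces each such packet to collide with a packet sent b slots later. These later packets form a second space of dimension r/2, independent of $\mathcal U$. Hence k ≥ r, although the rate is below 1/2. ∎

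In this range of τ, Theorem 4 extends the impossibility result of [6] from diagonal embedding to all convolutional codes.

## V. Conclusion

For a burst of errors, the guard space bound is the streaming capacity at every delay τ ≥ 4b. The divisibility condition of [6] is thus, in this range, a limitation of diagonal embedding only. The construction defers parts of each packet, schedules the resulting unknowns offline, and merges the schedules through generic combinations.

Three questions remain. First, is the bound attained when 3b < τ < 4b? Second, what is the capacity when 2b < τ < 3b? Third, can the loss η/μ in Theorem 3 be removed for z ≥ 3?

## Appendix

### A. Proof of Theorem 3

**Refining time.** Divide each slot into zμ subslots. Let $\hat b=z\mu b$ and $\hat\tau=z\mu\tau$. A z-separating convolutional code for $(\hat b,\hat\tau)$ gives one for (b,τ), of the same rate, by grouping subslots. Indeed, a window of $\hat\tau+1$ subslots that starts in slot t ends in slot t+τ, and a (z,b)-pattern of slots is a $(z,\hat b)$-pattern of subslots.

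We work with subslots from now on, and a block has $\hat b$ symbols. Let N = τ+b and Λ = μN. Then $N=\hat b+\eta$ and $\hat\tau=z\Lambda-\hat b$.

**Probes.** A packet consists of blocks $W_0,\dots,W_{\mu-1}$ and a vector V of (μ−1)η symbols. Thus n = Λ−η. We take $r=\hat b$, which gives the claimed rate. The probes are $V[t]$ and

$$\Gamma[t]=\sum_{l=0}^{z\mu-1}\gamma_l\,W_{l\bmod\mu}[t-lN].$$

The scalars $\gamma_l$ are chosen below, with $\gamma_0\neq0$. All delays are at most $\hat\tau$, and $H_0$ has rank at least r.

For $\varphi\in[0,\Lambda-1]$, *chain* φ consists of the blocks $W_c[t]$ with t+cN ≡ φ (mod Λ). It has one block at each time congruent to φ modulo N. Its i-th probe is $\Gamma[t_i]$, where $t_i=\varphi+(i-1)\Lambda$, and this probe involves only blocks of the chain. A burst of length $\hat b$ hits each chain at most once. It misses exactly η residues modulo N, and hence μη chains.

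**The pairs (E,T).** Cover a pattern containing 0 greedily by bursts that start at $a_1=0<a_2<\cdots$, with $a_{i+1}\ge a_i+\hat b$. Set $a_i=\infty$ for unused bursts, including i = z+1. Let $T_i=i\Lambda-\hat b$, and let j be the least index with $a_{j+1}>T_j$. Take $T=T_j$, and let E be the union of the first j bursts. For 2 ≤ i ≤ j, burst i ends before time (i−1)Λ. Together with μ ≥ 2, this gives $E\subseteq[0,T]$.

Fix a chain and an index i ≤ j. If burst i hits the chain at time $h_i$, then $h_i\le t_i$. If it misses the chain, then it ends before $t_i$. For i ≥ 2, both claims follow from the previous paragraph. For i = 1, they hold because the first block of the chain is at time (φ mod N) ≤ φ.

**The schedule.** Call a chain *early* if $\varphi\le\Lambda-\hat b$, and *late* otherwise. An early chain has j probes by time T. The $\hat b-1$ late chains have distinct residues modulo N, so a burst misses at most η of them. Each burst therefore misses at least (μ−1)η early chains.

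Every time in $[0,T]$ equals $t_i$ for exactly one chain and one i ≤ j. Assign $\Gamma[t_i]$ to that time if the chain is late or is hit by burst i. For each i, this leaves at least (μ−1)η free times with index i, all after the end of burst i. Assign to them the $\hat b(\mu-1)\eta$ symbols of V from burst i.

**Verification.** Suppose all assigned symbols vanish. Then V and the probes of the late chains vanish. For an early chain, the assigned probes form a square system in its erased blocks. The matrix is $(\gamma_{(t_i-h_{i'})/N})$, where i and i′ range over the bursts that hit the chain, and $\gamma_l=0$ for l < 0.

The diagonal entries of this matrix are indeterminates, since $h_i\le t_i$. Both $t_i$ and $h_i$ increase strictly with i, so the identity is the unique permutation π minimizing $\sum_i(t_i-h_{\pi(i)})^2$. The diagonal monomial therefore cannot cancel, and the determinant is a nonzero polynomial. Over a large field, choose the $\gamma_l$ so that $\gamma_0$ and all of these finitely many determinants are nonzero.

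All blocks of the early chains then vanish, and so do their probes. The block $W_c[0]$ belongs to chain cN ≤ Λ−N, which is early. Hence $X[0]=0$, and Lemma 2 applies.

Finally, if τ+b ≥ (zb)², then μ ≥ zb > η, so η/μ < 1. ∎

### B. Proof of Theorem 4

Suppose such a code exists. By Lemma 1, it is 2-separating. Let r = n−k, σ = τ−b, and θ = τ−2b ∈ [1, b−1]. The rate gives rσ = 2bk, and so k < r.

**Notation.** Let $\mathcal C$ be the row space of $\sum_jG_jx^j$ over the field of formal Laurent series. It has dimension k by separation. A word of $\mathcal C$ starts no earlier than its message does, so separation and time invariance also give the following property.

> (∗) If a word of $\mathcal C$ has its first nonzero packet in slot t, its support in $[t,t+\tau]$ is not a (2,b)-pattern.

By the Smith normal form over the ring of power series, $\mathcal C$ has a power series parity-check matrix whose constant term has rank r. Let $\mathcal K(E,t)$ be the space of sequences on $[0,t]$ that are supported on E and satisfy the checks through slot t. Each such sequence extends to a word of $\mathcal C$.

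If t ∈ E, passing from t−1 to t raises the dimension by k. If t ∉ E, it lowers the dimension by some $\lambda(E,t)\le r$. This number is the rank of the checks of slot t on $\mathcal K(E,t-1)$, so it is nondecreasing in E. Define

$$\mathcal L(E,t)=\{X[0]:X\in\mathcal K(E,t)\},\qquad d(g)=\dim\mathcal K(I_0,b-1+g),\qquad \psi(g)=d(g-1)-d(g).$$

Property (∗) gives d(σ) = 0. For $a\in[1,\sigma]$, let $\mathcal A(a)=\mathcal L(\{0\}\cup I_a,\tau-1)$.

**Step 1: Consequences of equality in the bound.** Let g, g′ ≥ 0. The space $\mathcal K(I_0\cup I_{b+g},\,2b-1+g+g')$ has dimension at least d(g)+bk−rg′. Its subspace vanishing on $I_0$ has dimension d(g′). Its projection onto $I_0$ therefore has dimension at least

$$d(g)+bk-rg'-d(g'). \tag{3}$$

If g+g′ = σ, this projection is zero by (∗), so (3) is at most zero. The values of (3) at (g,g′) and (g′,g) add up to 2bk−rσ = 0, so both are zero. Thus

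$$d(\sigma-g)=d(g)+bk-r(\sigma-g),\qquad \psi(a)+\psi(\sigma+1-a)=r, \tag{4}$$

where the second identity follows by taking differences in the first.

Next take g = a−1 and g′ = σ−a. By (4), expression (3) equals ψ(a). By (∗), the sequences in question vanish on $[0,b-2]$. Shifting them left by b−1 slots gives $\dim\mathcal A(a)\ge\psi(a)$.

Conversely, let E be a (2,b)-pattern with $\{0\}\cup I_a\subseteq E\subseteq[0,\tau-1]$. By (∗), $\mathcal K(E,\tau)=\mathcal K(E\setminus\{0\},\tau)$. Hence

$$r\ge\lambda(E,\tau)=\dim\mathcal L(E,\tau-1)+\lambda(E\setminus\{0\},\tau).$$

The last term is at least $\lambda(I_a,\tau)=\psi(\sigma+1-a)=r-\psi(a)$. Since $\mathcal L(E,\tau-1)\supseteq\mathcal A(a)$, the two spaces are equal and have dimension ψ(a).

Taking $E=[0,2b-1]$ shows that $\mathcal A(1)=\dots=\mathcal A(b)$. Thus ψ is constant on $[1,b]$, and by (4) it is also constant on $[\theta+1,\sigma]$. These intervals overlap. It follows that ψ = r/2 throughout $[1,\sigma]$, and that d(θ) = br/2.

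**Step 2: The late-detected packets.** Let $\mathcal U_t=\mathcal L(\{0\},t)$. These spaces decrease with t. The space $\mathcal U_0$ has dimension k, and $\mathcal U_\sigma=0$ by (∗). Let $\mathcal U=\mathcal U_{\sigma-1}$. Since $I_\sigma=[\sigma,\tau-1]$, we have $\mathcal U=\mathcal A(\sigma)$, which has dimension r/2.

The space $\mathcal K(I_0,\sigma-1)$ has dimension d(θ) = br/2. For each $y\in I_0$, it contains $\mathcal U_{\sigma-1-y}\supseteq\mathcal U$ placed in slot y. All of these inclusions must be equalities, so $\mathcal U_\theta=\mathcal U$. Now $\mathcal A(b)\subseteq\mathcal U_{b-1}\subseteq\mathcal U_\theta$, and comparing dimensions gives

$$\mathcal A(1)=\mathcal A(b)=\mathcal U.$$

**Step 3: The colliding packets.** Since $\mathcal A(1)=\mathcal U$, we can choose $X_u\in\mathcal K([0,b],\tau-1)$, linearly in $u\in\mathcal U$, with $X_u[0]=u$. We claim that $X_u[y]\in\mathcal U$ for all y < b.

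By (∗) and d(σ) = 0, the space $\mathcal K([0,2b-1],\tau+b-1)$ is zero. Hence $\mathcal K([0,2b-1],\tau-1)$ has dimension at most br. It contains the shifts of the $X_u$ by 0, …, b−1 slots. It also contains $\mathcal K(I_b,\tau-1)$, which has dimension d(θ) = br/2. Comparing first nonzero packets shows that these subspaces are independent. Their dimensions add up to br, so they span the space.

Since $u\in\mathcal A(b)$, the space contains a sequence that equals u in slot 0 and vanishes on $[1,b-1]$. Expanding this sequence gives $u_1,\dots,u_{b-1}\in\mathcal U$ with

$$X_u[y]=-\sum_{i=1}^{y}X_{u_i}[y-i]\qquad(1\le y<b).$$

The claim follows by induction on y.

**Step 4: The contradiction.** An element of $\mathcal U$ placed alone in slot y satisfies the checks through slot σ−1+y. Subtracting the packets in slots 0, …, b−1 from $X_u$ therefore shows that $X_u[b]\in\mathcal U_{\theta-1}\subseteq\mathcal U_0$.

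If $X_u[b]\in\mathcal U$, then subtracting the packets in slots 1, …, b instead shows that $u\in\mathcal U_\sigma=0$. Thus $u\mapsto X_u[b]$ embeds $\mathcal U$ in $\mathcal U_0/\mathcal U$. This gives $k\ge2\dim\mathcal U=r$, contradicting k < r. ∎
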